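\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{facts}[theorem]{\indent\sc Facts}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\EE}{\mathcal{E}}
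\newcommand{\hyp}[2]{{}_{p}F_{q}\biggl(\begin{matrix}#1\\ #2\end{matrix}\biggm| z\biggr)}

\title{Linear independence of hypergeometric values:\\ a short proof by partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
David, Hirata-Kohno and Kawashima proved three linear independence theorems for the values of ${}_pF_q$ and its contiguous functions at several algebraic points, one for each of the cases $p=q+1$, $p<q+1$ and $p>q+1$. We give a short proof of all three, with no loss in the hypotheses or the constants. The approximating forms are written as finite differences of the weighted partial sums of a single series. These sums satisfy a recurrence of order one, which gives the non-vanishing of the forms in half a page and without determinants. One estimate, valid at all places and in all three cases, then reduces the theorems to the product formula.
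\end{abstract}

\section{Introduction}

A hypergeometric series ${}_pF_q$ with rational parameters is an arithmetic Gevrey series of order $p-q-1$ in the sense of Y.~Andr\'e \cite{An}. The sign of this order decides which Diophantine question can be asked about its values.

\medskip

When $p=q+1$ the series is a $G$-function, and one seeks linear independence at points close to the origin. For one rational point, see Yu.~Nesterenko \cite{Ne}. When $p<q+1$ the series belongs, after a change of variable, to the theory of $E$-functions, founded by C.~L.~Siegel \cite{Si} and renewed by Andr\'e \cite{An} and F.~Beukers \cite{Be}. When $p>q+1$ it diverges in $\C$, and one asks whether a linear relation can hold in many non-Archimedean completions at once. See D.~Bertrand, V.~Chirskii and J.~Yebbou \cite{BCY}, and T.~Matala-aho and W.~Zudilin \cite{MZ}.

\medskip

S.~David, N.~Hirata-Kohno and M.~Kawashima \cite[Theorems 2.3, 2.4, 2.5]{DHK} treated the three cases together, at several points of an arbitrary number field. They use explicit Pad\'e approximants of type II, of a kind they trace back to D.~V.~and G.~V.~Chudnovsky. Their central step is the non-vanishing of a generalized Wronskian \cite[Section 4]{DHK}. This determinant is reduced to a second and then to a third, which is handled by a chain of lemmas on kernels of integro-differential operators. Later, for approximants given by a suitable Rodrigues formula, Kawashima \cite{Ka} showed that such a non-vanishing is equivalent to the linear independence of the functions over the rational function field. That criterion also passes through a determinant reduction, and leaves the independence of the functions to be proved.

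\medskip

In this article we reprove the three theorems of \cite{DHK}. The approximants are the same up to normalization, but we never form their matrix. We fix one linear form in the values, write it as a single series, and work with its weighted partial sums $Y_k$. The approximating forms are consecutive finite differences of $(Y_k)$. If they all vanish, the recurrence linking $Y_k$ to $Y_{k-1}$ produces a rational solution of a difference equation of order one, and the two extreme poles of that solution contradict the hypothesis on the parameters. This argument (Proposition~\ref{nonzero}) replaces Section 4 of \cite{DHK}. Moreover, the same weights describe the approximants and the remainders, so that Lemma~\ref{bounds} supplies all the estimates. No linear independence criterion is needed, and no result of \cite{DHK} is used.

\medskip

Several ideas are borrowed. Normalized partial sums are the basis of the method of J.-P.~B\'ezivin \cite{Bz}, and of the proof of the Lindemann--Weierstrass theorem by Beukers, B\'ezivin and P.~Robba \cite{BBR}. The closest precedent is the work of I.~Rochev \cite{Ro} on $q$-hypergeometric series. He applies difference operators to such sums, and the first step of our Proposition~\ref{nonzero} is the counterpart of his Lemma~3. The argument by extreme poles is familiar from the algorithms of R.~W.~Gosper \cite{Go} and S.~A.~Abramov \cite{Ab}. The bounds for denominators of Pochhammer symbols go back to Siegel \cite{Si}.

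We use the product formula, the prime number theorem and Mertens' estimate. For $p<q+1$ only, we also quote a proposition of Beukers, resting on Andr\'e's theory, in order to carry a relation from one complex embedding to the others. The same proposition serves the same purpose in \cite{DHK}.

\section{Notations and main results}

Let $K$ be a number field. For a place $v$ of $K$, put $e_v=[K_v:\Q_v]/[K:\Q]$. Let $|\cdot|_v$ be the $e_v$-th power of the absolute value on $K_v$ that extends the usual one on $\Q_v$. The product formula holds, and each $|\cdot|_v$ satisfies the triangle inequality because $e_v\le1$. For a vector $\by$ over $K$, set
\[
|\by|_v=\max_i|y_i|_v,\qquad \HH_v(\by)=\max\{1,|\by|_v\},\qquad \HH(\by)=\prod_v\HH_v(\by),
\]
and $\hh_v=\log\HH_v$, $\hh=\log\HH$. The letter $\ell$ always denotes a prime number. For $\xi\in\Q$ with denominator $\den(\xi)$, put
\[
\mu(\xi)=\den(\xi)\prod_{\ell\mid\den(\xi)}\ell^{\frac1{\ell-1}},\qquad
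\mu_v(\xi)=\begin{cases}|\den(\xi)|_v\,|\ell|_v^{\frac1{\ell-1}}&\text{if $v\mid\ell$ and $\ell\mid\den(\xi)$},\\ 1&\text{otherwise}.\end{cases}
\]
Thus $\mu_v(\xi)\le1$ and $\prod_v\mu_v(\xi)=\mu(\xi)^{-1}$.

Let $p,r,m$ be positive integers, and put
\[
d=\max\{p,r\},\qquad \delta=p-r,\qquad N=dm.
\]
Fix $a_1,\dots,a_p,b_1,\dots,b_r\in\Q\setminus\Z_{\le0}$ such that
\begin{equation}\label{hyp}
a_i-b_j\notin\Z_{\ge0}\qquad(1\le i\le p,\ 1\le j\le r).
\end{equation}
Sums and products indexed by $a$ or $b$ run over these two lists, with multiplicity. Fix any basis $D_1,\dots,D_d$ of the polynomials of degree $<d$ over $K$. With $(\xi)_k=\xi(\xi+1)\cdots(\xi+k-1)$, define
\[
c_k=\frac{\prod_a(a)_k}{\prod_b(b)_k},\qquad F_s(z)=\sum_{k\ge0}D_s(k)\,c_k\,z^k\qquad(1\le s\le d).
\]
Let $\bx=(x_1,\dots,x_m)\in K^m$ have distinct non-zero coordinates. For $\bl=(\lambda_0,\lambda_{i,s})\in K^{N+1}$ and a place $v$ at which the series converge, write
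\[
\Lambda_v=\lambda_0+\sum_{i=1}^m\sum_{s=1}^d\lambda_{i,s}F_s(x_i)\in K_v.
\]
Finally, put $\rho_v=\prod_a\mu_v(a)$ and
\begin{align*}
\Gamma_\infty&=N\log2+r\Bigl(\log(N+1)+N\log\frac{N+1}{N}\Bigr),\\
\Gamma_f&=N\sum_a\den(a)+(N+1)\sum_b\log\mu(b),\\
U&=N\hh(\bx)+\Gamma_\infty+\Gamma_f.
\end{align*}
The numbers $H_0$ below are effectively computable and independent of $\bl$.

\begin{theorem}\label{thG}
Assume $p=r$, and let $v$ be a place such that
\[
W:=\log\rho_v-(N+1)\log|\bx|_v-U>0.
\]
Then the series $F_s(x_i)$ converge in $K_v$, and $\Lambda_v\ne0$ for every $\bl\ne\boldsymbol0$. Moreover, for $0<\varepsilon<W$ there is $H_0$ such that $\HH(\bl)\ge H_0$ implies
\[
|\Lambda_v|_v\ge\HH_v(\bl)\,\HH(\bl)^{-1-U/(W-\varepsilon)}.
\]
\end{theorem}

\begin{theorem}\label{thE}
Assume $p<r$, and fix embeddings $K\subset\Qb\subset\C$. Then $1$ and the $N$ complex numbers $F_s(x_i)$ are linearly independent over $\Qb$.
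\end{theorem}

\begin{theorem}\label{thZ}
Assume $p>r$. There is $H_0$ with the following property. Let $\bl\neq\boldsymbol0$ and $H\ge\max\{H_0,\HH(\bl)\}$, and put
\[
T=\frac{3\log H}{\delta\log\log H}.
\]
Then the series $F_s(x_i)$ converge at all places above the primes $\ell$ with $T^{1/(4N)}<\ell\le T$, and $\Lambda_v\ne0$ for at least one of these places.
\end{theorem}

To obtain ${}_pF_q$, take $r=q+1$ and $b_{q+1}=1$. Then \eqref{hyp} says that no $a_i$ and no $a_i+1-b_j$ is a positive integer, which is the hypothesis of \cite{DHK}. Let $\mathcal F$ be the list of $d$ functions made of
\[
\hyp{a_1,\dots,a_p}{b_1,\dots,b_q}=\sum_{k\ge0}c_kz^k
\]
and of the contiguous functions
\begin{align}
&\hyp{a_1+1,\dots,a_s+1,a_{s+1},\dots,a_p}{b_1,\dots,b_q}\quad(1\le s<p)&&\text{if }p\ge q+1,\label{cont1}\\
&\hyp{a_1+1,\dots,a_p+1}{b_1+1,\dots,b_s+1,b_{s+1},\dots,b_q}\quad(1\le s\le q)&&\text{if }p<q+1.\label{cont2}
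\end{align}

\begin{corollary}[{\cite[Theorems 2.3, 2.4, 2.5]{DHK}}]\label{cor}
Let $\ba=(\alpha_1,\dots,\alpha_m)\in K^m$ have distinct non-zero coordinates. Below, $f$ runs over $\mathcal F$ and $1\le i\le m$.
\begin{itemize}
\item[{\rm(i)}] Assume $p=q+1$. Let $\beta\in K\setminus\{0\}$ and a place $v$ be such that
\[
V:=\log|\beta|_v+N\bigl(\hh_v(\ba,\beta)-\hh(\ba,\beta)\bigr)-(N+1)\hh_v(\ba)-\Gamma_\infty-\Gamma_f+\log\rho_v>0.
\]
Then $1$ and the $f(\alpha_i/\beta)\in K_v$ are linearly independent over $K$.
\item[{\rm(ii)}] Assume $p<q+1$. Then $1$ and the $f(\alpha_i)\in\C$ are linearly independent over $\Qb$.
\item[{\rm(iii)}] Assume $p>q+1$. There is $H_0$ such that, for $\bl$, $H$ and $T$ as in Theorem~$\ref{thZ}$, the linear form with coefficients $\bl$ in $1$ and the $f(\alpha_i)$ is non-zero at some place above a prime $\ell$ satisfying
\[
(NT)^{1/(8N)}<\ell<4NT\max_j\den(b_j).
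\]
\end{itemize}
\end{corollary}

\begin{remark}
The formula printed before \cite[Theorem 2.3]{DHK} has $\hh_v(\ba)$ where $V$ has $\hh_v(\ba,\beta)$. This appears to be a misprint, since the printed quantity is always negative, while \cite[Lemma 6.2 and Example 6.4]{DHK} agree with $V$. In any case $V$ is at least the printed quantity, so (i) covers both readings. In (iii), the integrality and the local conditions that \cite{DHK} imposes on the $\alpha_i$ are not needed.
\end{remark}

The approximating forms are constructed in Section~\ref{secpade}, shown not to vanish in Section~\ref{secnon}, and bounded in Section~\ref{secest}. Section~\ref{secproof} deduces the results above.

\section{Pad\'e approximation by partial sums}\label{secpade}

\subsection{Preliminaries}

For an integer $\kappa\ge1$, let $\EE_\kappa$ be the space of sequences
\[
k\longmapsto\sum_{i=1}^mQ_i(k)\,x_i^k\qquad(k\in\Z),\qquad Q_i\in K[X],\quad\deg Q_i<\kappa.
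\]
It is stable under shifts of $k$. We recall the basic properties of linear recurrences with constant coefficients.

\begin{facts}\label{facts}
A sequence in $\EE_\kappa$ determines its polynomials $Q_i$. The space $\EE_\kappa$ is the solution space of the recurrence with characteristic polynomial $\prod_i(X-x_i)^\kappa$. In particular, $m\kappa$ consecutive terms of an element of $\EE_\kappa$ can be prescribed freely, and they determine it.
\end{facts}

Put $A(X)=\prod_a(X+a)$ and $B(X)=\prod_b(X+b)$. These polynomials have no zero in $\Z_{\ge0}$, and $B(k)c_{k+1}=A(k)c_k$. Given $\bl\in K^{N+1}$, put
\[
L_i=\sum_{s=1}^d\lambda_{i,s}D_s,\qquad u_k=\sum_{i=1}^mL_i(k)\,x_i^k.
\]
Then $(u_k)\in\EE_d$ and $\Lambda_v=\lambda_0+\sum_{j\ge0}c_ju_j$.

\subsection{Construction of the approximating forms}

Let $n\ge1$. For integers $k,j\ge0$, define the weights
\[
\omega(k,j)=\frac{B_n(k)\,c_j}{A(k)\,c_k},\qquad\text{where}\quad B_n(X)=\frac{B(X)B(X+1)\cdots B(X+n-1)}{n!^{\,r}},
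\]
and the weighted partial sums
\[
Y_k=\omega(k,0)\Bigl(\lambda_0+\sum_{j=0}^kc_ju_j\Bigr)=\omega(k,0)\lambda_0+\sum_{j=0}^k\omega(k,j)u_j.
\]
We have
\begin{equation}\label{shift}
B(X+n-1)B_n(X-1)=B(X-1)B_n(X).
\end{equation}
For $k\ge1$ this gives $B(k+n-1)\,\omega(k-1,0)=B_n(k)/c_k=A(k)\,\omega(k,0)$, and therefore
\begin{equation}\label{rec}
A(k)Y_k-B(k+n-1)Y_{k-1}=B_n(k)u_k\qquad(k\ge1).
\end{equation}

Write $\prod_i(X-x_i)^{dn}=\sum_{k=0}^{Nn}g_kX^k$. For $0\le\nu\le N$, define elements of $K$ by
\[
Z_\nu=\sum_{k=\nu}^{Nn+\nu}g_{k-\nu}Y_k,\qquad P_\nu=\sum_{k=\nu}^{Nn+\nu}g_{k-\nu}\,\omega(k,0).
\]
Up to normalization, the $P_\nu$ are values of the Pad\'e denominators of \cite[Proposition 3.9]{DHK}. The approximation property takes the following form.

\begin{proposition}\label{pade}
If the series $F_s(x_i)$ converge in $K_v$, then $Z_\nu=P_\nu\Lambda_v-R_{\nu,v}$, where
\[
R_{\nu,v}=\sum_{k=\nu}^{Nn+\nu}g_{k-\nu}\sum_{j>k+n}\omega(k,j)u_j\in K_v.
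\]
\end{proposition}

\begin{proof}
We have $Y_k=\omega(k,0)\Lambda_v-\sum_{t\ge1}\omega(k,k+t)u_{k+t}$. For $1\le t\le n$,
\[
\omega(k,k+t)=\frac1{n!^{\,r}}\prod_{i=1}^{t-1}A(k+i)\prod_{i=t}^{n-1}B(k+i)
\]
is a polynomial in $k$ of degree at most $d(n-1)$. So $k\mapsto\omega(k,k+t)u_{k+t}$ lies in $\EE_{dn}$, and by Facts~\ref{facts} it contributes $0$ to $Z_\nu$.
\end{proof}

\section{Non-vanishing of the approximating forms}\label{secnon}

\begin{proposition}\label{nonzero}
Let $n\ge1$. If $Z_0=\dots=Z_N=0$, then $\bl=\boldsymbol0$.
\end{proposition}

\begin{proof}
\emph{First step.} Let $y_k=\sum_iQ_i(k)x_i^k$ be the element of $\EE_{dn}$ with $y_k=Y_k$ for $0\le k<Nn$. The equations $Z_\nu=0$ say that $(Y_k)$ obeys the recurrence of $\EE_{dn}$ for $N+1$ steps. Hence $y_k=Y_k$ for $0\le k\le N(n+1)$. The sequence
\[
k\longmapsto A(k)y_k-B(k+n-1)y_{k-1}-B_n(k)u_k
\]
lies in $\EE_{d(n+1)}$, and by \eqref{rec} it vanishes for $1\le k\le N(n+1)$. By Facts~\ref{facts}, it is zero, and so is its polynomial coefficient of $x_i^k$ for each $i$. Divide that coefficient by $B_n$ and use \eqref{shift}. The rational function $\varphi_i=Q_i/B_n$ then satisfies
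\begin{equation}\label{gosper}
A(X)\varphi_i(X)-x_i^{-1}B(X-1)\varphi_i(X-1)=L_i(X).
\end{equation}

\emph{Second step.} Suppose that $\varphi_i$ has a pole; it is necessarily rational. Let $\xi\le\xi'$ be the least and the greatest pole of $\varphi_i$ in its class modulo $\Z$. At $X=\xi$ the function $\varphi_i(X-1)$ is regular, so \eqref{gosper} forces $A(\xi)=0$. At $X=\xi'+1$ the function $\varphi_i(X)$ is regular, so \eqref{gosper} forces $B(\xi')=0$. Thus $\xi=-a$ and $\xi'=-b$ for two parameters with $a-b=\xi'-\xi\in\Z_{\ge0}$, contrary to \eqref{hyp}.

So $\varphi_i$ is a polynomial. If $r=d$, it is zero because $\deg Q_i<dn=\deg B_n$. If $r<d$, it is zero as well: otherwise $\deg A=d>\deg B$ would give the left side of \eqref{gosper} a degree at least $d>\deg L_i$. Hence $Q_i=L_i=0$ for every $i$. All the $\lambda_{i,s}$ therefore vanish, and $\omega(0,0)\lambda_0=Y_0=y_0=0$ gives $\lambda_0=0$.
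\end{proof}

\section{Estimates}\label{secest}

For $\xi\in\Q\setminus\Z_{\le0}$ and an integer $k\ge0$, let $\Delta_\xi(k)$ be the least common multiple of the positive integers up to $\den(\xi)(|\xi|+k)$. Then
\begin{equation}\label{lcm}
\log\Delta_\xi(k)=\den(\xi)k+o(k),\qquad |\Delta_\xi(k)|_w^{-1}\le\den(\xi)(|\xi|+k)\quad(w\nmid\infty).
\end{equation}
The first relation is the prime number theorem, with an effective error term. The second holds because a prime power dividing $\Delta_\xi(k)$ divides one of these integers.

\begin{lemma}\label{poch}
Let $\xi\in\Q\setminus\Z_{\le0}$, let $j,n,t\ge0$ be integers, and let $w$ be a finite place. Then
\[
{\rm(i)}\ \ \Bigl|\frac{(\xi+j)_{n+t}}{n!\,t!}\Bigr|_w\le\mu_w(\xi)^{-n-t},\qquad\qquad
{\rm(ii)}\ \ \Bigl|\frac{t!}{(\xi+j)_{t+1}}\Bigr|_w\le|\Delta_\xi(j+t)|_w^{-1}.
\]
{\rm(iii)} For the usual absolute value, $\log|(\xi)_t/t!|=O(\log(t+1))$, with a constant depending only on $\xi$.
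\end{lemma}

\begin{proof}
(i) Let $w\mid\ell$ and $k=n+t$. As $n!\,t!$ divides $k!$, it suffices to bound $(\xi+j)_k/k!$. The polynomial $(X)_k/k!$ maps $\Z$ into $\Z$, hence $\Z_\ell$ into $\Z_\ell$. This settles the case $\ell\nmid\den(\xi)$. In the other case, $|(\xi+j)_k|_w=|\den(\xi)|_w^{-k}$ and $|k!|_w\ge|\ell|_w^{k/(\ell-1)}$.

(ii) We have $t!/(\xi+j)_{t+1}=\sum_{i=0}^t(-1)^i\binom ti(\xi+j+i)^{-1}$, and multiplication by $\Delta_\xi(j+t)$ makes each term an integer.

(iii) We have $(\xi)_t/t!=\prod_{i=1}^t(1+(\xi-1)/i)$. The $i$-th factor is non-zero, and the logarithm of its modulus is $O(1/i)$.
\end{proof}

From now on, constants and error terms are effective and independent of $n$, $\nu$ and $\bl$. The constants $C$, $C_1$, $C_2$ are also independent of the place. Put $M=N(n+1)$, and let $\bD$ be the vector of all coefficients of $D_1,\dots,D_d$. For a place $w$ and a constant $C>0$, define
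\begin{align*}
\Theta_w&=\HH_w(\bD)\,\HH_w(\bx)^M\cdot
\begin{cases}(n+1)^C\exp(e_w\Gamma_\infty n)&\text{if }w\mid\infty,\\[2pt]
\prod_b\mu_w(b)^{-M-n}\prod_a|\Delta_a(M)|_w^{-1}&\text{if }w\nmid\infty,\end{cases}\\
\Phi_w&=\max\{1,|M!|_w^{-\delta}\},\\
\Sigma_w&=\sum_{t\ge0}(t+1)^C\,|t!|_w^{\delta}\,\bigl(|\bx|_w/\rho_w\bigr)^t,\\
E_w&=(n+1)^C\,\Sigma_w\,|n!|_w^\delta\,\rho_w^{-n}\,|\bx|_w^{(N+1)n}.
\end{align*}
The sum $\Sigma_w$, which may be infinite, does not depend on $n$. Almost all $\Theta_w$ and $\Phi_w$ equal $1$, and \eqref{lcm} gives
\begin{equation}\label{sum}
\sum_w\log\Theta_w=Un+o(n).
\end{equation}

\begin{lemma}\label{bounds}
If $C$ is large enough, the following hold at every place $w$.
\begin{itemize}
\item[{\rm(i)}] $|P_\nu|_w\le\Theta_w\Phi_w$ and $|Z_\nu|_w\le\HH_w(\bl)\Theta_w\Phi_w$.
\item[{\rm(ii)}] If $\Sigma_w<\infty$, the series $F_s(x_i)$ converge in $K_w$, and $|R_{\nu,w}|_w\le\HH_w(\bl)\Theta_wE_w$.
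\end{itemize}
\end{lemma}

\begin{proof}
We bound the sums term by term. In all of them $0\le k\le M$. In $P_\nu$ and $Z_\nu$ we have $j=k-t$ with $0\le t\le k$, and in $R_{\nu,w}$ we have $j=k+n+1+t$ with $t\ge0$. By definition,
\begin{equation}\label{omega}
\omega(k,j)=\frac1{n!^{\,r}}\prod_b\frac{(b)_{k+n}}{(b)_j}\prod_a\frac{(a)_j}{(a)_{k+1}}.
\end{equation}

\emph{Finite places.} We have
\begin{equation}\label{gu}
|g_{k-\nu}|_w\le|\bx|_w^{Nn+\nu-k},\qquad |u_j|_w\le\HH_w(\bl)\,\HH_w(\bD)\,|\bx|_w^j.
\end{equation}
Each term thus carries the factor $|\bx|_w^{Nn+\nu-k+j}$. For $j\le k$ this is at most $\HH_w(\bx)^M$. For $j=k+n+1+t$ it is at most $\HH_w(\bx)^M|\bx|_w^{(N+1)n+t}$, because $\nu+1\le M$. Next, \eqref{omega} can be regrouped as
\begin{align*}
\omega(k,k-t)&=t!^{-\delta}\prod_b\frac{(b+k-t)_{n+t}}{n!\,t!}\prod_a\frac{t!}{(a+k-t)_{t+1}},\\
\omega(k,k+n+1+t)&=(n!\,t!)^{\delta}\prod_a\frac{(a+k+1)_{n+t}}{n!\,t!}\prod_b\frac{t!}{(b+k+n)_{t+1}}.
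\end{align*}
Lemma~\ref{poch} (i), (ii) and the second part of \eqref{lcm} give
\begin{align*}
|\omega(k,k-t)|_w&\le\Phi_w\prod_b\mu_w(b)^{-M-n}\prod_a|\Delta_a(M)|_w^{-1},\\
|\omega(k,k+n+1+t)|_w&\le(n+t+1)^{C_1}\,|n!\,t!|_w^\delta\,\rho_w^{-n-t}.
\end{align*}
Since $n+t+1\le(n+1)(t+1)$, the three bounds follow from the ultrametric inequality.

\emph{Infinite places.} The two inequalities \eqref{gu} hold with the extra factors $2^{Nne_w}$ and $Nd(j+1)^d$ respectively, and the powers of $|\bx|_w$ are treated as before. Applying Lemma~\ref{poch} (iii) to \eqref{omega}, we get for the usual absolute value
\[
|\omega(k,j)|\le(n+j+1)^{C_2}\binom{k+n}{n}^r\Bigl(\frac{j!}{k!}\Bigr)^\delta.
\]
The binomial expansion of $\bigl(\frac1{N+1}+\frac N{N+1}\bigr)^{k+n}$ shows that $\binom{k+n}n\le(N+1)^n(1+1/N)^k$. Hence
\[
2^{Nn}\binom{k+n}n^r\le\exp(\Gamma_\infty n+r).
\]
For $j\le k$ we have $|j!/k!|_w^\delta\le\Phi_w$. In (ii), $\rho_w=1$ and the finiteness of $\Sigma_w$ forces $\delta\le0$; as $j!/k!\ge n!\,t!$, we get $|j!/k!|_w^\delta\le|n!\,t!|_w^\delta$. Now add the terms by the triangle inequality. In (i), the remaining factors and the number of terms are absorbed by $(n+1)^C$. In (ii), the remaining factors and the number of values of $k$ are absorbed by $(n+1)^C(t+1)^C$.

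At either kind of place, these termwise bounds show that $\sum_j|\omega(k,j)u_j|_w$ is finite when $\Sigma_w$ is. Since $\omega(k,j)=\omega(k,0)c_j$ and $\omega(k,0)\neq0$, taking a unit vector for $\bl$ gives the convergence of $F_s(x_i)$.
\end{proof}

\section{Proof of the main theorems}\label{secproof}

Fix $C$ as in Lemma~\ref{bounds}, and let $\bl\ne\boldsymbol0$. For each $n\ge1$, Proposition~\ref{nonzero} provides $\nu$ with $Z_\nu\ne0$, so that $\prod_w|Z_\nu|_w=1$. Suppose that $S$ is a finite set of places at which $\Sigma_w<\infty$ and $\Lambda_w=0$. Then $Z_\nu=-R_{\nu,w}$ for $w\in S$ by Proposition~\ref{pade}. Lemma~\ref{bounds} and \eqref{sum} give
\begin{equation}\label{master}
0\le\hh(\bl)+Un+o(n)+\sum_{w\in S}\log E_w+\sum_{w\notin S}\log\Phi_w.
\end{equation}

\subsection{Proof of Theorem \ref{thG}}

Here $\delta=0$, so every $\Phi_w$ equals $1$. The product formula for $x_1$ gives $\hh(\bx)\ge-\log|x_1|_v\ge-\log|\bx|_v$, whence $0<W\le\log(\rho_v/|\bx|_v)$. Therefore $\Sigma_v<\infty$, the series converge, and
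\[
\log E_v=-(U+W)n+o(n).
\]
If $\Lambda_v=0$, then \eqref{master} with $S=\{v\}$ reads $0\le\hh(\bl)-Wn+o(n)$, which is false for large $n$.

For the measure, use instead the bound $|Z_\nu|_v\le\Theta_v\bigl(|\Lambda_v|_v+\HH_v(\bl)E_v\bigr)$, which follows from Proposition~\ref{pade} and Lemma~\ref{bounds}. The product formula becomes
\[
1\le\HH(\bl)\,e^{Un+o(n)}\frac{|\Lambda_v|_v}{\HH_v(\bl)}+\HH(\bl)\,e^{-Wn+o(n)}.
\]
Take $n=\lceil\hh(\bl)/(W-\varepsilon/2)\rceil$. When $\HH(\bl)$ is large, the last term is at most $1/2$, and $2e^{Un+o(n)}\le\HH(\bl)^{U/(W-\varepsilon)}$. The stated inequality follows.\qed

\subsection{Proof of Theorem \ref{thE}}

An $E$-function is a series $\sum_kf_kz^k/k!$ with coefficients in a number field, such that $\hh(f_0,\dots,f_k)=O(k)$, which satisfies a non-zero linear differential equation over $\Qb[z]$. Such a series and all its Galois conjugates are entire. We quote the following result.

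\begin{proposition}[{Beukers \cite[Proposition 4.1]{Be}}]\label{beukers}
If $f$ is an $E$-function and $f(1)=0$, then $f(z)/(z-1)$ is an $E$-function.
\end{proposition}

Here $\delta<0$. Suppose that there is a non-trivial relation. After enlarging $K$, its vector of coefficients $\bl$ lies in $K^{N+1}$. Then
\[
f(z)=\lambda_0+\sum_{k\ge0}c_ku_k\,z^{|\delta|k}
\]
vanishes at $1$. Let us check that $f$ is an $E$-function. We have
\[
(|\delta|k)!\,c_k=\frac{(|\delta|k)!}{k!^{|\delta|}}\prod_a\frac{(a)_k}{k!}\prod_b\frac{k!}{(b)_k}.
\]
The first factor is an integer at most $|\delta|^{|\delta|k}$, so Lemma~\ref{poch} and \eqref{lcm} give the height condition. With $\theta=z\,\frac{d}{dz}$, the series $F=\sum_kc_kz^k$ satisfies $B(\theta-1)F-zA(\theta)F=B(-1)$, and $F_s=D_s(\theta)F$. So each $F_s(x_iz^{|\delta|})$ satisfies a linear differential equation over $K[z]$, and hence so does $f$.

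By Proposition~\ref{beukers}, $f=(z-1)\tilde f$ for an $E$-function $\tilde f\in K[[z]]$. Apply any embedding $\sigma:K\to\C$ to the coefficients. As $\tilde f^\sigma$ is entire, we get $f^\sigma(1)=0$. Thus $\Lambda_w=0$ at every infinite place $w$.

Let $S$ be the set of infinite places. Since $\delta<0$, we have $\Sigma_w<\infty$ on $S$ and $\Phi_w=1$ outside $S$. Also $\sum_{w\in S}\log E_w=\delta\log n!+O(n)$. So \eqref{master} reads $0\le\hh(\bl)+\delta\log n!+O(n)$, which is false for large $n$.\qed

\subsection{Proof of Theorem \ref{thZ}}

Here $\delta>0$. Put $n=\lfloor T\rfloor$ and $T_0=T^{1/(4N)}$, and let $S$ be the set of places above the primes $\ell$ with $T_0<\ell\le n$. If $H$ is large, every $w\in S$ satisfies $|\bx|_w=\rho_w=1$. It also satisfies $|t!|_w\le2^{-\lfloor t/n\rfloor/[K:\Q]}$, because $\ell\le n$. Grouping the terms of $\Sigma_w$ in blocks of length $n$, we obtain
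\[
\Sigma_w\le n^{C+1}\sum_{i\ge0}(i+1)^C\,2^{-i/[K:\Q]}=O(n^{C+1})\qquad(w\in S).
\]
So the series converge on $S$. Since $S$ has $O(n/\log n)$ elements,
\[
\sum_{w\in S}\log E_w\le\delta\sum_{w\in S}\log|n!|_w+O(n).
\]
We now use $\ord_\ell(k!)\le k/(\ell-1)$ and Mertens' estimate $\sum_{\ell\le y}\frac{\log\ell}{\ell-1}=\log y+O(1)$. As $\Phi_w=1$ at the infinite places, they give
\begin{align*}
\sum_{w\in S}\log|n!|_w&=-\log n!+\sum_{\ell\le T_0}\ord_\ell(n!)\log\ell\le-n\log n+n\log T_0+O(n),\\
\sum_{w\notin S}\log\Phi_w&\le\delta M\Bigl(\sum_{\ell\le T_0}\frac{\log\ell}{\ell-1}+\sum_{n<\ell\le M}\frac{\log\ell}{\ell-1}\Bigr)=\delta Nn\log T_0+O(n).
\end{align*}
Suppose that $\Lambda_w=0$ for all $w\in S$. Since $(N+1)\log T_0\le\frac12\log T$, inequality \eqref{master} yields
\[
0\le\log H-\tfrac12\,\delta\,n\log n+O(n).
\]
But $\delta\,n\log n=(3+o(1))\log H$ and $n=o(\log H)$ as $H\to\infty$. The right side is therefore negative for $H\ge H_0$, a contradiction.\qed

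\subsection{Proof of Corollary \ref{cor}}

If $p\ge q+1$, take as basis the polynomials $\prod_{j\le s}(1+X/a_j)$ for $0\le s<p$. Since $(a+1)_k=(1+k/a)(a)_k$, the corresponding series are ${}_pF_q$ and the functions \eqref{cont1}. If $p<q+1$, take $1$ and the polynomials $X\prod_{s<j\le q}(X+b_j-1)$ for $1\le s\le q$. The corresponding series are ${}_pF_q$ and the functions \eqref{cont2}, the latter multiplied by $a_1\cdots a_p\,z/(b_1\cdots b_s)$. In both cases the degrees are $0,\dots,d-1$, so these polynomials do form a basis.

With $\bx=\ba$, part (ii) follows from Theorem~\ref{thE}. Part (iii) follows from Theorem~\ref{thZ}, because $(NT)^{1/(8N)}\le T^{1/(4N)}$ once $T\ge N$.

For (i), take $\bx=\ba/\beta$. The condition $V>0$ implies $\log|\beta|_v>\hh_v(\ba)$. Hence $\hh_v(\ba,\beta)=\log|\beta|_v$ and
\[
V=\log\rho_v+(N+1)\bigl(\log|\beta|_v-\hh_v(\ba)\bigr)-N\hh(\ba,\beta)-\Gamma_\infty-\Gamma_f.
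\]
Now $\log|\beta|_v-\hh_v(\ba)\le-\log|\bx|_v$, and the product formula for $\beta$ gives
\[
\hh(\bx)=\sum_w\log\max\{|\beta|_w,|\ba|_w\}\le\hh(\ba,\beta).
\]
So $W\ge V>0$, and Theorem~\ref{thG} applies.\qed

\end{document}
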